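\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\va}{\varepsilon}
\newcommand{\Fs}{(-\Delta)^s}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Fractional Schr\"odinger equations with arbitrary potentials]{Existence criteria and sharp decay for fractional Schr\"odinger equations with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider
\[
\va^{2s}\Fs u+Vu=u^{p-1},\quad u>0\quad\text{in }\rn,
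\]
where $s\in(0,1)$, $N>2s$, $2<p<\frac{2N}{N-2s}$, and $V\ge0$ is continuous and has a positive local minimum. No condition is imposed on the zeros of $V$ or on its behavior at infinity. We show that every such potential has a threshold exponent for the existence of concentrating solutions, and we express it through the linear operator. For $p>2+\frac{2s}N$, concentrating solutions exist if and only if the equation has a positive weak solution for some $\va$, and this is decided by an integral test. For $p\le2+\frac{2s}N$ this equivalence is false, and we give a necessary condition and a sufficient condition that differ only by a constant. In particular, we settle the threshold cases left open by Deng, Peng and Yang. We also estimate the solutions from both sides, uniformly in $\va$.

\medskip
\noindent{\bf Key words:} fractional Schr\"odinger equations; concentrating solutions; threshold exponent; Green operator; decay estimates

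\noindent{\bf AMS Subject Classifications:} 35R11, 35B25, 35J10.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
\va^{2s}\Fs u+Vu=u^{p-1},\quad u>0\quad\text{in }\rn,
\end{equation}
where $\va>0$, $s\in(0,1)$, $N>2s$, $2<p<2_s^*:=\frac{2N}{N-2s}$ and $V\in C(\rn,[0,\infty))$. We normalize $\Fs$ so that its bilinear form is
\[
[u,v]:=\iint_{\mathbb R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
\]
Weak solutions and test functions belong to
\[
H:=\Big\{u\in L^{2_s^*}(\rn):\ \|u\|_\va^2:=\va^{2s}[u,u]+\int_{\rn}Vu^2<\infty\Big\}.
\]

Equation \eqref{eq} describes standing waves in Laskin's fractional quantum mechanics \cite{La}. As $\va\to0$, one looks for solutions that concentrate in a well of the potential. The usual hypothesis, which goes back to del Pino and Felmer \cite{dPF}, is
\begin{itemize}
\item[$(\mathcal V)$] there is a bounded open set $\La\subset\rn$ with $0<V_0:=\inf_\La V<\min_{\partial\La}V$.
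\end{itemize}
Let $Q$ be the positive radial ground state of $\Fs Q+V_0Q=Q^{p-1}$, which is unique by \cite{FLS}. A \emph{concentrating family} is a family of positive weak solutions $u_\va$ of \eqref{eq}, defined for all small $\va$, for which there are $x_\va\in\La$ with
\[
V(x_\va)\to V_0,\qquad u_\va(x_\va+\va\,\cdot)\to Q\ \text{ uniformly in }\rn .
\]

Concentration under $(\mathcal V)$ was proved by Alves and Miyagaki \cite{AM} when $\inf V>0$. Set
\[
q_*:=2+\frac{2s}{N-2s},\qquad q_\omega:=2+\frac{\omega}{N+2s-\omega}.
\]
For $p>q_*$, decaying potentials were treated in \cite{APX,ADP}. The closest work to ours is that of Deng, Peng and Yang \cite{DPY}. They obtain existence when $p>q_*$, when $V\ge c(1+|x|)^{-\omega}$ with $\omega\in[0,2s]$ and $p>q_\omega$, and when $V\ge c/\log(e+|x|^2)$. They exclude positive weak solutions when $V=o(|x|^{-2s})$ and $p<q_*$, and when $V=O(|x|^{-\omega})$ with $\omega\in(0,2s]$ and $p<q_\omega$. The cases $p=q_*$ and $p=q_\omega$ are posed there as an open problem. For $s=1$, fast decaying potentials were studied by Moroz and Van Schaftingen \cite{MVS}, and the borderline decay, with its logarithmic correction, by Bae and Byeon \cite{BB}. Liouville theorems for exact fractional Hardy potentials can be found in \cite{CWH}.

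Our aim is to decide the existence question without comparing $V$ to any model potential. Write $\jx:=1+|x|$ and $J(x):=\jx^{-N-2s}$. Let $G_\va$ be the Green operator of $\Fs+\va^{-2s}V$ (see Section \ref{s2}), and define
\[
g_\va:=G_\va J,\qquad K_p(\va):=\Big\|\frac{G_\va(g_\va^{p-1})}{g_\va}\Big\|_{L^\infty(\rn)},\qquad
\Theta_p:=\limsup_{\va\to0}\va^{N(p-2)-2s}K_p(\va).
\]
The last two quantities may be infinite. We evaluate them in Theorem \ref{t3}.

\begin{theorem}\label{t1}
Assume $(\mathcal V)$ and $2<p<2_s^*$. There is $\theta_0>0$, depending only on $N,s,p,\La$ and the restriction of $V$ to a neighborhood of $\overline\La$, with the following property. If $\Theta_p<\theta_0$, then \eqref{eq} has a concentrating family. The function $u_\va$ is continuous, attains its maximum at $x_\va$, and satisfies
\begin{equation}\label{decay}
u_\va\le C\Big(1+\frac{|x-x_\va|}{\va}\Big)^{-N-2s}\ \text{ in }\La,\qquad
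c\,\va^Ng_\va\le u_\va\le C\va^Ng_\va\ \text{ in }\rn\setminus\La,
\end{equation}
with $c,C>0$ independent of $\va$.
\end{theorem}

Up to the value of the constant, this condition is also necessary.

\begin{theorem}\label{t2}
Let $V\in C(\rn,[0,\infty))$ and $\va>0$. Every positive weak solution $u$ of \eqref{eq} satisfies
\begin{equation}\label{nec}
u\ge c\Big(\int_{\rn}Ju\Big)g_\va,\qquad K_p(\va)\le C\va^{2s}\Big(\int_{\rn}Ju\Big)^{2-p},
\end{equation}
where $c,C>0$ depend only on $N,s,p$. Hence there is no positive weak solution if $K_p(\va)=\infty$. Under $(\mathcal V)$, there is $\theta_1=\theta_1(N,s,p,\La,V_0)<\infty$ such that no concentrating family exists if $\Theta_p>\theta_1$.
\end{theorem}

\begin{corollary}\label{c1}
For every $V$ satisfying $(\mathcal V)$, the number $p_*(V):=\inf\{p>2:\Theta_p<\infty\}$ lies in $[2,q_*]$. A concentrating family exists if $p_*(V)<p<2_s^*$, and none exists if $2<p<p_*(V)$.
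\end{corollary}

The form of the criterion changes at $p=2+\frac{2s}N$. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants. We also put
\[
\omega_p:=\frac{(N+2s)(p-2)}{p-1},
\]
so that $\omega=\omega_p$ is equivalent to $p=q_\omega$.

\begin{theorem}\label{t3}
Assume $(\mathcal V)$ and $2<p<2_s^*$. The constants below depend only on $N,s,p$.

{\rm(i)} If $p>2+\frac{2s}N$, the following are equivalent:
\begin{itemize}
\item[(a)] \eqref{eq} has a concentrating family;
\item[(b)] \eqref{eq} has a positive weak solution for some $\va>0$;
\item[(c)] $\int_{\rn}g_\va^{p-2}\jx^{2s-N}dx<\infty$ for some $\va>0$;
\item[(d)] $\Theta_p=0$.
\end{itemize}

{\rm(ii)} If $p<2+\frac{2s}N$, then $\nu_p^{1-p}\le\Theta_p\le C\nu_p^{1-p}$, where
\[
\nu_p:=\liminf_{\va\to0}\va^{-\omega_p}\mu_p(\va),\qquad
\mu_p(\va):=\inf_{\varphi\in H\setminus\{0\}}\frac{\|\varphi\|_\va^2}{\int_{\rn}\jx^{-\omega_p}\varphi^2}.
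\]

{\rm(iii)} For every $p$, including $p=2+\frac{2s}N$, and every $\va>0$,
\[
K_p(\va)\asymp\sup_{\rn}\frac{g_\va^{p-1}}{M_\va J}+\int_{\rn}\frac{g_\va^p}{M_\va^2J},
\qquad M_\va(x):=1+\int_{|y|<|x|}g_\va(y)\,dy .
\]
\end{theorem}

These criteria identify the borderline decay of the potential for each $p\le q_*$. For large $|x|$ let
\[
V_p(x):=\begin{cases}
|x|^{-\omega_p},&2<p<2+\frac{2s}N,\\
|x|^{-2s}\log|x|,&p=2+\frac{2s}N,\\
|x|^{-2s},&2+\frac{2s}N<p<q_*,\\
|x|^{-2s}(\log|x|)^{-1},&p=q_*.
\end{cases}
\]

\begin{theorem}\label{t4}
Let $2<p\le q_*$.

{\rm(i)} If $V=o(V_p)$ at infinity, then \eqref{eq} has no positive weak solution for any $\va>0$.

{\rm(ii)} Assume $(\mathcal V)$ and $\liminf_{|x|\to\infty}V/V_p>0$. If $p\le2+\frac{2s}N$, assume also that $V$ has no zeros. Then $\Theta_p=0$, so a concentrating family exists.

{\rm(iii)} Assume $(\mathcal V)$, $p=q_*$ and $V=o(|x|^{-2s})$. Then statements {\rm(a)--(d)} of Theorem \ref{t3} hold if and only if
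\begin{equation}\label{loglog}
\liminf_{r\to\infty}\frac1{\log\log r}\int_{|x|<r}V(x)\jx^{2s-N}dx>0 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{t4} and Corollary \ref{c1} contain the existence and nonexistence results of \cite{DPY} quoted above. The threshold cases have three different answers.
\begin{itemize}
\item If $V\asymp\jx^{-\omega}$ with $0<\omega<2s$, concentrating solutions exist at $p=q_\omega$.
\item If $V=O(|x|^{-2s})$, there is no positive weak solution at $p=q_{2s}$.
\item If $V=o(|x|^{-2s})$, existence at $p=q_*$ is decided by \eqref{loglog}.
\end{itemize}
\end{remark}

For these potentials, \eqref{decay} becomes explicit and sharpens \cite[Corollary 1.6]{DPY}.

\begin{corollary}\label{c2}
Assume $(\mathcal V)$ and $2<p<2_s^*$. In each case below, Theorem \ref{t1} applies and the stated estimate holds in $\rn\setminus\La$.

{\rm(i)} If $V\asymp\jx^{-\omega}$, $0\le\omega<2s$ and $p\ge q_\omega$, then $u_\va\asymp\va^{N+2s}\jx^{\omega-N-2s}$, uniformly in $\va$.

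{\rm(ii)} If $V\asymp\jx^{-2s}$ and $p>2+\frac{2s}N$, then, with $c,C>0$ independent of $\va$,
\[
c\,\va^{N+2s}\jx^{-N+c\va^{2s}}\le u_\va\le C\va^{N+2s}\jx^{-N+C\va^{2s}} .
\]

{\rm(iii)} If $V=o(|x|^{-2s})$, $\int V\jx^{2s-N}<\infty$ and $p>q_*$, then $u_\va\asymp\jx^{2s-N}$ for each fixed small $\va$.
\end{corollary}

When $p\le2+\frac{2s}N$, a second obstruction appears: zeros of $V$ far from $\La$ can prevent concentration in $\La$.

\begin{proposition}\label{zeros}
Assume $(\mathcal V)$ and $\liminf_{|x|\to\infty}V>0$.

{\rm(i)} Suppose that $V$ has exactly one zero $z$, and $V=b|x-z|^m$ near $z$ with $b,m>0$. Then $p_*(V)=q_\sigma$, where $\sigma=\frac{2sm}{m+2s}$. At $p=q_\sigma$ we have $\nu_p\asymp b^{2s/(m+2s)}$, with constants depending only on $N,s,m,z$.

{\rm(ii)} If $V$ vanishes on a ball, then $p_*(V)=2+\frac{2s}N$.

{\rm(iii)} If $V=0$ for $R_0<|x|<R$, where $R>6R_0\ge6$, then $\Theta_{2+2s/N}\ge c(R/R_0)^c$ with $c=c(N,s)>0$.
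\end{proposition}

\begin{remark}
If $V\to\infty$ at infinity, then $H$ embeds compactly in $L^p$, so \eqref{eq} has a positive weak solution for every $\va$. By parts (ii) and (iii), the implication (b)$\Rightarrow$(a) is therefore false for each $p\le2+\frac{2s}N$. Thus the range in Theorem \ref{t3}(i) is optimal.

Our criteria leave the existence of a concentrating family undecided only when $p=p_*(V)\le2+\frac{2s}N$ and $\theta_0\le\Theta_p\le\theta_1$. We do not find the optimal constants. Some dependence on constants is unavoidable. Indeed, in (i) with $p=q_\sigma$ and $V$ fixed near $\overline\La$, a concentrating family exists for large $b$ and does not exist for small $b$.
\end{remark}

Let us describe the ideas of the proofs. A spike has mass of order $\va^N$, and through the jump kernel it acts on the rest of the space as a source of size $\va^NJ$. It therefore creates a tail $\va^Ng_\va$, and $\Theta_p$ measures the nonlinear correction to this tail. For existence we use the penalization method of \cite{dPF}, with a truncation of the kind used in \cite{MVS2}, and we take a multiple of $g_\va$ itself as the truncation level.

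Conditions of the form $G(g^{p-1})\le Cg$ are known in the theory of superlinear inequalities from the work of Brezis and Cabr\'e \cite{BC} and of Kalton and Verbitsky \cite{KV}; see also \cite{GSV}. To evaluate this condition we use a factorization of Green potentials with constants independent of the potential. It is a version at infinity of the uniform boundary Harnack estimates of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} and of Kaleta and Kulczycki \cite{KK}, and its proof uses their cut-off idea. We prove the versions of these tools that we need.

Section \ref{s2} treats the Green operator and the penalized problem. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s3} and \ref{s4}. In Section \ref{s5} we estimate $g_\va$ and deduce the remaining results. Two linear estimates are proved in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

Throughout, $q:=p-1$, $d:=N+2s$ and $B_r:=B_r(0)$. Integrals without a domain are over $\rn$, and $\dot H^s:=\{u\in L^{2_s^*}:[u,u]<\infty\}$. For $r\ge1$ set
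\[
J_r(x):=(r+|x|)^{-d},\qquad\psi_r:=r^dJ_r ,
\]
so that $J_1=\psi_1=J$. Using Taylor's formula for $|x-y|<1$ and $J*J\le CJ$ for $|x-y|\ge1$, we see that
\begin{equation}\label{smooth}
|\phi|+|D^2\phi|\le J\quad\Longrightarrow\quad|\Fs\phi|\le CJ .
\end{equation}

Fix $\va$ and write
\[
W:=\va^{-2s}V,\qquad L:=\Fs+W,\qquad\E(u,v):=[u,v]+\int Wuv,\qquad\E(u):=\E(u,u).
\]
Relations involving $L$ are understood weakly, with nonnegative test functions in $H$. A \emph{supersolution} is a function $h\in H$ with $Lh\ge0$. For $z\in H$ we have
\begin{equation}\label{plus}
\E(z,z_+)=\E(z_+)+2\iint\frac{z_+(x)z_-(y)}{|x-y|^d}\,dx\,dy .
\end{equation}
This gives the comparison principle: $Lz\le0$ implies $z\le0$.

For bounded, compactly supported $f\ge0$, let $Gf\in H$ be the solution of $Lu=f$. For measurable $f\ge0$, let $Gf$ be the increasing limit of $Gf_n$, where $f_n=\min\{f,n\}\chi_{B_n}$. Then $\int\phi\,Gf=\int f\,G\phi$ for all $f,\phi\ge0$. Consequently $G$ is additive and commutes with increasing limits. We usually write $G,g,K$ for $G_\va,g_\va,K_p(\va)$.

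\begin{lemma}\label{green}
Let $f\ge0$ be measurable.

{\rm(i)} If $\int fGf<\infty$, then $Gf\in H$, $L(Gf)=f$, and $\int f|\varphi|\le(\int fGf)^{1/2}\E(\varphi)^{1/2}$ for $\varphi\in H$. Conversely, if $u\in H$ and $Lu=f$, then $u=Gf$.

{\rm(ii)} $Gf$ does not increase when $W$ increases.

{\rm(iii)} Let $h$ be a supersolution or a nonnegative constant. If $Gf\le h$ a.e.\ on $\{f>0\}$, then $Gf\le h$ a.e.\ in $\rn$.

{\rm(iv)} If $f\le aW$ for a constant $a>0$, then $Gf\le a$.

{\rm(v)} If $\int fGf<\infty$ and $Gf\le h$ with $h>0$, then $\int f\varphi^2/h\le\E(\varphi)$ for $\varphi\in H$.
\end{lemma}

\begin{proof}
(i) The energies $\E(Gf_n)=\int f_nGf_n$ are bounded by $\int fGf$, so we can pass to the weak limit. For the converse, test with $G\phi$, where $\phi\ge0$ is bounded and compactly supported.

In (ii)--(iv) we may assume that $f$ is bounded and compactly supported. If $u_1,u_2$ correspond to $W_1\le W_2$, test both equations with $(u_2-u_1)_+$ to get (ii). If $h$ is a supersolution, then $z=(Gf-h)_+$ satisfies $\E(z)\le\int fz=0$. If $h=a$ is constant in (iii), and also in (iv), the function $z=(Gf-a)_+$ satisfies $[z,z]\le\int(f-WGf)z\le0$.

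(v) For bounded $\varphi$ and $\delta>0$, test $L(Gf)=f$ with $\varphi^2/(Gf+\delta)$. Use the inequality $(a-b)(\xi^2/a-\eta^2/b)\le(\xi-\eta)^2$ for $a,b>0$, and let $\delta\to0$. The general case follows by truncation.
\end{proof}

The function $Z(x)=(1+|x|^2)^{-(N-2s)/2}\in\dot H^s$ solves $\Fs Z=c(1+|x|^2)^{-d/2}$ with $c>0$; see \cite{CLO}. By scaling and comparison with $W=0$,
\begin{equation}\label{free}
GJ_r\le Cr^{-2s}(r+|x|)^{2s-N},\qquad\text{and in particular}\quad g\le C\jx^{2s-N},
\end{equation}
where $C=C(N,s)$.

We shall use a local representation formula, as in \cite{Si}. Let $\Gamma=c|x|^{2s-N}$ be the fundamental solution of $\Fs$. Put $k=\eta\Gamma$, where $\eta\in C_c^\infty(B_1,[0,1])$ is radial and equals $1$ near $0$. The function $\gamma=\Fs(\Gamma-k)$ is bounded and equals $-\Fs k$ outside $B_2$, so $|\gamma|\le CJ$. Set $k_\rho=\rho^{2s-N}k(\cdot/\rho)$ and $\gamma_\rho=\rho^{-N}\gamma(\cdot/\rho)$. If $u\in\dot H^s$ and $\Fs u\in L^1_{\rm loc}$, then testing with $k_\rho*\phi$, $\phi\in C_c^\infty$, gives
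\begin{equation}\label{rep}
u=\gamma_\rho*u+k_\rho*\Fs u .
\end{equation}
Hence, if $f\ge0$ and $f/J$ is bounded, then $u=Gf$ is bounded and continuous, and for all $x$ and $\rho>0$,
\begin{equation}\label{mean}
u(x)\le C\rho^{2s}\Big(\|f\|_{L^\infty(B_\rho(x))}+\int\frac{u(y)\,dy}{(\rho+|x-y|)^d}\Big),\qquad C=C(N,s).
\end{equation}
Moreover $g>0$ everywhere, because $L\phi\le C_\phi J$ for every $\phi\in C_c^\infty$.

\begin{lemma}\label{low}
There is $c=c(N,s)>0$ such that $u\ge c\big(\int\psi_ru\big)GJ_r$ for every supersolution $u$ and every $r\ge1$.
\end{lemma}

\begin{proof}
By \eqref{free}, $b:=\int\psi_rGJ_r\le C$. Let $t=(1+b)^{-1}\int\psi_ru$ and $z=tGJ_r-u$. Then
\[
\int\psi_rz_-\ge\int\psi_ru-tb=t.
\]
Since $|x-y|^{-d}\ge J_r(x)\psi_r(y)$, identity \eqref{plus} yields
\[
\E(z_+)+2t\int J_rz_+\le\E(z,z_+)\le t\int J_rz_+ .
\]
Thus $z_+=0$.
\end{proof}

We turn to the penalized problem. Until the end of Section \ref{s3}, assume $(\mathcal V)$ and $\Theta_p<\infty$, and let $\va$ be small. Define
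\[
\theta(\va):=\va^{N(p-2)-2s}K,\qquad U:=\theta(\va)^{-1/q}\va^Ng .
\]
By the definition of $K$,
\begin{equation}\label{GU}
\va^{-2s}G(U^q)\le\va^Ng .
\end{equation}
Therefore $\int U^qG(U^q)\le\va^d\int U^qg=\va^d\int JG(U^q)\le C\va^{2d}$. Lemma \ref{green}(i) gives
\begin{equation}\label{dual}
\int U^q|\varphi|\le C\va^{N+s}\|\varphi\|_\va,\qquad\varphi\in H.
\end{equation}
Let $f_\va(x,t)=\chi_{\rn\setminus\La}(x)\min\{t_+,U(x)\}^q$ and consider
\begin{equation}\label{pen}
\va^{2s}\Fs u+Vu=\chi_\La u_+^q+f_\va(x,u).
\end{equation}

\begin{lemma}\label{spike}
For small $\va$, problem \eqref{pen} has a continuous solution $0\le u_\va\in H$ with a global maximum point $x_\va\in\La$. As $\va\to0$, we have $V(x_\va)\to V_0$ and $u_\va(x_\va+\va\,\cdot)\to Q$ uniformly in $\rn$.
\end{lemma}

\begin{proof}
For $a>0$ put
\[
E(a):=\Big(\inf_{\phi\in H^s\setminus\{0\}}\frac{[\phi,\phi]+a\|\phi\|_2^2}{\|\phi\|_p^2}\Big)^{\frac p{p-2}} .
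\]
By scaling, $E$ is strictly increasing. By \cite{FLS}, the nonnegative minimizers for $a=V_0$ are the positive multiples of translates of $Q$. The function $Q$ is continuous, strictly decreasing in $|x|$, and $O(J)$.

\textbf{Step 1: existence.} Let $F_\va(x,t)=\int_0^tf_\va(x,\tau)\,d\tau$ and
\[
I_\va(u)=\frac12\|u\|_\va^2-\frac1p\int_\La u_+^p-\int F_\va(x,u).
\]
Both $F_\va(x,t)$ and $tf_\va(x,t)$ lie between $0$ and $U^q|t|$. Suppose that $u_n\rightharpoonup u$ in $H$ and $u_n\to u$ a.e. Then $h_n=|f_\va(\cdot,u_n)-f_\va(\cdot,u)|\le U^q$, and dominated convergence gives
\[
\int h_nGh_n\le\int h_nG(U^q)\to0 .
\]
By Lemma \ref{green}(i) and the compactness of $H\subset L^p(\La)$, the right side of \eqref{pen} is a completely continuous map from $H$ to $H^*$. In particular $I_\va\in C^1(H)$. By \eqref{dual},
\begin{equation}\label{PS}
I_\va(u)-\frac1pI_\va'(u)u\ge\Big(\frac12-\frac1p\Big)\|u\|_\va^2-C\va^{N+s}\|u\|_\va .
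\end{equation}
So $I_\va$ satisfies the Palais--Smale condition.

Interpolation between $L^2(\La)$ and $L^{2_s^*}$ gives $\int_\La|u|^p\le C\va^N(\va^{-N/2}\|u\|_\va)^p$. Hence, for a small fixed $a>0$, we have $I_\va\ge c\va^N$ on the sphere $\|u\|_\va=a\va^{N/2}$. Let $c_\va$ be the minimax level over paths from $0$ to the set $\{I_\va<0,\ \|u\|_\va>a\va^{N/2}\}$. Choose $x_0\in\La$ with $V(x_0)=V_0$. The rays $t\mapsto t\phi((\cdot-x_0)/\va)$, with $0\le\phi\in C_c^\infty$, show that
\[
\limsup_{\va\to0}\va^{-N}c_\va\le\Big(\frac12-\frac1p\Big)E(V_0).
\]
The mountain pass theorem gives a critical point $u_\va$ at the level $c_\va\ge c\va^N$. It is a supersolution, hence nonnegative. From $I_\va\le\frac12\|\cdot\|_\va^2$ and \eqref{PS} we get
\begin{equation}\label{energy}
c\le\va^{-N}\|u_\va\|_\va^2\le E(V_0)+o(1).
\end{equation}

\textbf{Step 2: uniform bounds.} Let $v_\va=u_\va(x_\va+\va\,\cdot)$, where for now $x_\va\in\overline\La$ is arbitrary. Then $v_\va$ is bounded in $\dot H^s$ and $\Fs v_\va\le v_\va^q$. By \eqref{rep},
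\begin{equation}\label{boot}
v_\va\le|\gamma|*v_\va+k*v_\va^q .
\end{equation}
Put $\sigma=\frac12\big(\frac{2s}N-\frac{p-2}{2_s^*}\big)>0$. We have $k\in L^a$ for $1\le a<\frac N{N-2s}$. So Young's inequality turns a bound for $v_\va$ in $L^t$, $t\ge2_s^*$, into a bound in $L^{\tilde t}$, where $1/\tilde t=(1/t-\sigma)_+$. After finitely many steps, $\|v_\va\|_\infty\le C$. Then $\Fs v_\va$ is locally uniformly bounded, and \eqref{rep} shows that the $v_\va$ are locally equicontinuous.

Now let $x_\va$ maximize $u_\va$ on $\overline\La$. By \eqref{dual} and \eqref{energy},
\[
(1-o(1))\|u_\va\|_\va^2=\int_\La u_\va^p\le V_0^{-1}u_\va(x_\va)^{p-2}\|u_\va\|_\va^2 .
\]
Hence $\liminf v_\va(0)>0$.

\textbf{Step 3: the limit.} Every sequence $\va\to0$ has a subsequence along which $x_\va\to\bar x\in\overline\La$ and $v_\va\to v\ne0$, locally uniformly and weakly in $\dot H^s$. By \eqref{energy},
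\[
A:=[v,v]+V(\bar x)\|v\|_2^2\le E(V_0).
\]
Also $\Fs v+V(\bar x)v\le v^q$, so $A\le\|v\|_p^p$. The definition of $E$ then gives $A\ge E(V(\bar x))\ge E(V_0)$. Thus all these inequalities are equalities. It follows that $V(\bar x)=V_0$, that $\bar x\in\La$, and that $v$ is a translate of $Q$. Since $v$ is maximal at $0$, we have $v=Q$.

Equality also forces $[v_\va,v_\va]\to[Q,Q]$. Hence $v_\va\to Q$ in $\dot H^s$, and so in $L^t$ for $2_s^*\le t<\infty$. By \eqref{boot}, $v_\va\le(|\gamma|+Ck)*v_\va$. The right side converges uniformly to a function that vanishes at infinity. Therefore $v_\va\to Q$ uniformly, and $x_\va$ is a global maximum point for small $\va$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

It remains to show that $u_\va\le U$ outside $\La$. In this section, constants depend only on $N,s,p,\La$ and the restriction of $V$ to a neighborhood of $\overline\La$. How small $\va$ must be may depend on all of $V$.

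\begin{lemma}\label{inside}
We have $g\le C\va^{2s}$ in $\La$.
\end{lemma}

\begin{proof}
By \eqref{free}, $g\le C_0$. Take $\xi\in C_c^\infty(\rn,[0,1])$ with $\xi=1$ on $\La$ and $V\ge V_0/2$ on its support. Let $z=(g+C_0\xi-C_0-A\va^{2s})_+$. On $\{z>0\}$ we have $\xi>0$ and $g>A\va^{2s}$, so $Wg\ge AV_0/2$. For large $A$ it follows that
\[
[z,z]\le\int\big(J+C_0\Fs\xi-Wg\big)z\le0 .
\]
Thus $z=0$.
\end{proof}

\begin{proposition}\label{barrier}
There are constants $C$ and $A_0$ such that, for small $\va$,
\[
u_\va\le C\chi_\La\Big(1+\frac{|x-x_\va|}\va\Big)^{-d}+A_0\va^Ng\quad\text{in }\rn .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{inside}, we can fix $\delta\in(0,V_0/2]$ with $\delta\va^{-2s}g\le J/2$ in $\La$. Set $L'=L-\delta\va^{-2s}\chi_\La$ and $h=\va^{-2s}G(U^q)\in H$. By \eqref{GU},
\begin{equation}\label{b1}
L'g\ge\tfrac12J,\qquad L'h\ge\va^{-2s}U^q-\tfrac12\va^NJ .
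\end{equation}

Let $w=(1+|x|^2)^{-d/2}$. By \eqref{smooth}, $|\Fs w|\le C_1w$. Fix $R$ so large that $C_1R^{-2s}\le V_0/2$ and $Q^{p-2}\le\delta/2$ outside $B_R$. For small $\va$, Lemma \ref{spike} gives $u_\va^{p-2}\le\delta$ outside $B_{R\va}(x_\va)$. Hence
\begin{equation}\label{b2}
L'u_\va\le\va^{-2s}U^q\quad\text{outside }B_{R\va}(x_\va).
\end{equation}

Fix $\ell>0$ such that $B_{3\ell}(x)\subset\La$ for every $x\in\La$ with $V(x)=V_0$. Then $B_{2\ell}(x_\va)\subset\La$ for small $\va$. Take $\eta\in C_c^\infty(B_{2\ell},[0,1])$ with $\eta=1$ on $B_\ell$, and put
\[
\tilde w=w\Big(\frac{\cdot-x_\va}{R\va}\Big),\qquad w_\va=\eta(\cdot-x_\va)\tilde w,\qquad y=\tilde w-w_\va .
\]
We have $\Fs\tilde w\ge-\frac12V_0\va^{-2s}\tilde w$ and $|y|+|D^2y|\le C\va^dJ$. Since $V\ge V_0$ on the support of $w_\va$, \eqref{smooth} gives
\begin{equation}\label{b3}
L'w_\va\ge-\tfrac12V_0\va^{-2s}y-\Fs y\ge-C_2\va^NJ .
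\end{equation}

Let $A_1=2^{1+d/2}Q(0)$, $A_2=2A_1C_2+1$ and $\Psi=A_1w_\va+A_2\va^Ng+h$. By \eqref{b1} and \eqref{b3}, $L'\Psi\ge\va^{-2s}U^q$. For small $\va$ we also have $u_\va\le2Q(0)\le\Psi$ in $B_{R\va}(x_\va)$. Testing with $z=(u_\va-\Psi)_+$ and using \eqref{b2}, we obtain
\[
\E(z)\le\delta\va^{-2s}\int_\La z^2\le\tfrac12\E(z).
\]
So $u_\va\le\Psi$. By \eqref{GU}, the claim holds with $A_0=A_2+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Set $\theta_0=A_0^{-q}$. If $\Theta_p<\theta_0$, then $A_0\va^Ng\le U$ for small $\va$. By Proposition \ref{barrier}, $u_\va\le U$ outside $\La$, so the right side of \eqref{pen} equals $u_\va^q$. Lemma \ref{spike} gives $\int Ju_\va\ge c\va^N$. Lemma \ref{low} with $r=1$ then gives $u_\va\ge c\va^Ng>0$. Thus $u_\va$ solves \eqref{eq}. The upper bounds in \eqref{decay} follow from Proposition \ref{barrier} and Lemma \ref{inside}, since $\La$ is bounded.
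\end{proof}

\section{Nonexistence results}\label{s4}

The next lemma, in the spirit of \cite{BC,KV}, transfers a nonlinear inequality to every smaller supersolution.

\begin{lemma}\label{hered}
Let $h$ be a supersolution. Suppose that $0<h\le u<\infty$ a.e.\ and that $G(u^q)\le\kappa u$ for a constant $\kappa$. Then $G(h^q)\le C\kappa h$ with $C=C(q)$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $E_j=\{2^jh\le u<2^{j+1}h\}$. On $E_j$,
\[
G(h^q\chi_{E_j})\le2^{-jq}G(u^q)\le2^{1-j(q-1)}\kappa h .
\]
By Lemma \ref{green}(iii), the left side is bounded by the right side a.e.\ in $\rn$. Now sum over $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Lemma \ref{green}(i), $G(u^q)=\va^{2s}u$. By Lemma \ref{low}, $u\ge h:=c(\int Ju)g$. Lemma \ref{hered} gives $G(h^q)\le C\va^{2s}h$, which proves \eqref{nec}.

For a concentrating family, Fatou's lemma yields
\[
\liminf_{\va\to0}\va^{-N}\int Ju_\va\ge m_0:=\big(\inf_\La J\big)\int Q .
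\]
By \eqref{nec}, $\Theta_p\le Cm_0^{2-p}=:\theta_1$.
\end{proof}

\section{Decay estimates}\label{s5}

The linear estimates of this section do not use $(\mathcal V)$. Unless stated otherwise, their constants depend only on $N,s,p$, and not on $W$. Put $M(r)=1+\int_{B_r}g$. As a function on $\rn$, $M$ means $M(|x|)$. The following proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{factor}
Let $R\ge r\ge1$. Then
\begin{gather}
g\ge cM(r)\,GJ_r\ \text{ in }\rn,\qquad g\le CM(r)\,GJ_r\ \text{ where }\jx\ge r,\label{f1}\\
M(r)\asymp1+\int\psi_rg,\qquad M(R)\le C(R/r)^{2s}M(r),\qquad g\le CM\jx^{-N}.\label{f2}
\end{gather}
Also $M(|x|)\asymp M(\jx)$. If $f\ge0$ is bounded and vanishes outside $B_{r/8}$, then
\begin{equation}\label{f3}
Gf\le C\frac{r^d}{M(r)^2}\Big(\int fg\Big)g\quad\text{where }|x|\ge r .
\end{equation}
\end{proposition}

\begin{proposition}\label{XY}
We have $K\asymp X+Y$, where $X:=\sup\dfrac{g^q}{MJ}$ and $Y:=\displaystyle\int\frac{g^p}{M^2J}$.
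\end{proposition}

\begin{proof}
\textbf{Step 1: $X\le CK$.} Assume $K<\infty$. Fix $x$ and put $r=\jx$. Let $f=cM(r)J_r$ and $h=Gf$, with $c$ as in \eqref{f1}. Then $0<h\le g$, and $g(x)\le C\sigma$, where $\sigma=\sup h$. By Lemma \ref{hered}, $G(h^q)\le CK\sigma$.

Let $E=\{h>\sigma/2\}$. Lemma \ref{green}(iii) gives $G(f\chi_{\rn\setminus E})\le\sigma/2$. Since $\chi_E\le(2h/\sigma)^q$,
\[
h\le\frac\sigma2+CM(r)r^{-d}\sigma^{-q}G(h^q)\le\frac\sigma2+CKM(r)r^{-d}\sigma^{1-q}.
\]
Taking the supremum gives $\sigma^q\le CKM(r)r^{-d}$, as required.

\textbf{Step 2: $Y\le CK$.} Let $\phi=\chi_{B_{2R}\setminus B_R}$ and $r=\jx\le R$. By Lemma \ref{low}, the symmetry of $G$ and \eqref{f1},
\[
G\phi(x)\ge cr^d\Big(\int\phi\,GJ_r\Big)GJ_r(x)\ge c\frac{r^d}{M(r)^2}\Big(\int\phi g\Big)g(x).
\]
Hence
\[
K\int\phi g\ge\int\phi\,G(g^q)=\int g^qG\phi\ge c\Big(\int\phi g\Big)\int_{\jx\le R}\frac{g^p}{M^2J}.
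\]
Divide by $\int\phi g$ and let $R\to\infty$.

\textbf{Step 3: $K\le C(X+Y)$.} For $j\ge0$ set
\[
A_j=\{2^j\le\jx<2^{j+1}\},\qquad f_j=g^q\chi_{A_j},\qquad\beta_j=2^{jd}M(2^j)^{-2}.
\]
Since $f_j\le CXM(2^j)J_{2^j}$, \eqref{f1} gives $Gf_j\le CXg$ everywhere.

Let $|i-j|\ge5$, and let $f,\phi\ge0$ be bounded and vanish outside $A_j$ and $A_i$, respectively. By \eqref{f3} with $r=2^{\min\{i,j\}+4}$ and by symmetry,
\[
\int\phi\,Gf\le C\beta_{\min\{i,j\}}\int fg\int\phi g .
\]
Since $d>4s$, \eqref{f2} gives $\beta_{\min\{i,j\}}\le C\beta_j$. Therefore, on $A_i$,
\[
G(g^q)=\sum_jGf_j\le CXg+Cg\sum_{|i-j|\ge5}\beta_j\int_{A_j}g^p\le C(X+Y)g .\qedhere
\]
\end{proof}

\begin{lemma}\label{point}
{\rm(i)} Suppose that $G\chi_{B_r}\le\tau(r)$ for all $r\ge1$, where $r^{-2s}\tau(r)$ is nonincreasing. Then
\[
g\le C\tau(\jx)MJ,\qquad\log M(r)\le C\int_1^{1+r}\tau(t)\,t^{-1-2s}dt .
\]

{\rm(ii)} Let $\overline W(x)=\sup_{B_{\jx/2}(x)}W$. Then $g\ge cMJ\big/\big(\jx^{-2s}+\overline W\big)$.
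\end{lemma}

\begin{proof}
(i) From $J_r\le Cr^{-d}\sum_{j\ge0}2^{-jd}\chi_{B_{2^jr}}$ we get $GJ_r\le Cr^{-d}\tau(r)$. Apply \eqref{f1} with $r=\jx$. The bound on $M$ follows by integrating $M'(r)=\int_{\partial B_r}g$.

(ii) Let $r=\jx$. Take a rescaled cut-off function $\eta\in C_c^\infty(B_{r/2}(x),[0,1])$ with $\eta(x)=1$. By \eqref{smooth}, $L\eta\le C(r^{-2s}+\overline W(x))r^dJ_r$. The comparison principle and \eqref{f1} give the claim.
\end{proof}

\begin{proposition}\label{super}
If $p>2+\frac{2s}N$, then $1+K\asymp1+I$, where $I:=\int g^{p-2}\jx^{2s-N}$.
\end{proposition}

\begin{proof}
Let $\beta=N(p-2)-2s>0$, $b_j=2^{-j\beta}M(2^j)^{p-2}$ and $\Sigma=\sum_{j\ge0}b_j$. The bound $g\le CM\jx^{-N}$ gives
\[
X\le C\Sigma,\qquad Y\le CI\le C\Sigma .
\]
By Proposition \ref{XY}, it suffices to prove $\Sigma\le C(1+Y)$.

Write $M(2^{j+1})=(1+\delta_j)M(2^j)$ and $D_j=B_{2^{j+1}}\setminus B_{2^j}$. By H\"older's inequality,
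\[
\int_{D_j}\frac{g^p}{M^2J}\ge c\,\frac{2^{jd}}{M(2^j)^2}\,2^{-jN(p-1)}\Big(\int_{D_j}g\Big)^p=c\,b_j\delta_j^p .
\]
On the other hand,
\[
b_{j+1}=2^{-\beta}(1+\delta_j)^{p-2}b_j\le2^{-\beta/2}b_j+Cb_j\delta_j^p .
\]
Summing over $j<n$ gives $(1-2^{-\beta/2})\sum_{j\le n}b_j\le b_0+CY$. Finally, $b_0\le C$ by \eqref{free}.
\end{proof}

\begin{proposition}\label{sub}
Let $p<2+\frac{2s}N$, and let $\HH\in(0,\infty]$ be the best constant in $\int\jx^{-\omega_p}\varphi^2\le\HH\,\E(\varphi)$, $\varphi\in H$. Then
\[
\HH^q\le K\le Ce^{C\HH}\HH^q .
\]
\end{proposition}

\begin{proof}
Write $\omega=\omega_p$, so that $\omega<2s$. Suppose that $K<\infty$. Then
\[
\int g^qG(g^q)\le K\int g^qg=K\int JG(g^q)\le K^2\int Jg<\infty .
\]
Lemma \ref{green}(v) gives $\int g^{q-1}\varphi^2\le K\E(\varphi)$ and $\int Jg^{-1}\varphi^2\le\E(\varphi)$. Since
\[
\jx^{-\omega}=(g^{q-1})^{1/q}(J/g)^{1-1/q},
\]
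H\"older's inequality yields $\HH\le K^{1/q}$.

Now suppose that $\HH<\infty$. We claim that
\begin{equation}\label{tors}
G\chi_{B_r}\le C\HH r^\omega,\qquad r\ge1.
\end{equation}
This is an analogue of the bound for the torsion function in terms of the first eigenvalue; cf.\ \cite{vdBC}. Let $z=G\chi_{B_r}$. By Lemma \ref{green}(iii), $t:=\sup z$ is attained at some $x_0\in\overline B_r$. By \eqref{free}, $0<t\le Cr^{2s}$. For $\rho>0$ and $A\ge1$, \eqref{mean} gives
\[
t\le C\rho^{2s}+C\rho^{-N}\int_{B_{A\rho}(x_0)}z+CA^{-2s}t .
\]
Fix $A$ large and take $\rho^{2s}=ct$ with $c$ small. Then $\int_{B_{A\rho}(x_0)}z^2\ge ct^2\rho^N$. Let $\eta$ be a rescaled cut-off function that equals $1$ on $B_{A\rho}(x_0)$ and is supported in $B_{2A\rho}(x_0)\subset B_{Cr}$. We have
\[
\E(\eta z)=\E(z,\eta^2z)+\iint\frac{z(x)z(y)(\eta(x)-\eta(y))^2}{|x-y|^d}
\le Ct\rho^N+Ct^2\rho^{N-2s}\le Ct\rho^N .
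\]
Hence $r^{-\omega}t^2\rho^N\le C\HH t\rho^N$, which is \eqref{tors}.

By Lemma \ref{point}(i), $M\le e^{C\HH}$ and $g\le C\HH e^{C\HH}\jx^{\omega-d}$. Since $(d-\omega)q=d$, this reads $g^q\le Ce^{C\HH}\HH^qJ$. Applying $G$ gives the upper bound for $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Part (iii) is Proposition \ref{XY}.

In (i), the implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from Theorem \ref{t2} and Proposition \ref{super}. Suppose that (c) holds at $\va_1$. For $\va\le\va_1$ we have $g_\va\le g_{\va_1}$, so $K_p(\va)$ stays bounded by Proposition \ref{super}. This gives (d). Theorem \ref{t1} gives (d)$\Rightarrow$(a).

In (ii) we have $\HH=\va^{2s}/\mu_p(\va)$, and therefore
\[
\va^{N(p-2)-2s}\HH^q=\big(\va^{-\omega_p}\mu_p(\va)\big)^{-q}.
\]
If $\nu_p>0$, then $\HH=O(\va^{2s-\omega_p})\to0$. So (ii) follows from Proposition \ref{sub}.
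\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c1}]
If $p>q_*$, then (c) holds by \eqref{free}. Thus $p_*(V)\le q_*$. For $\tilde p>p$, the bound $g_\va\le C$ gives $K_{\tilde p}(\va)\le CK_p(\va)$. Hence $\Theta_p<\infty$ implies $\Theta_{\tilde p}=0$. So $\Theta_p=0$ above $p_*(V)$ and $\Theta_p=\infty$ below it, and Theorems \ref{t1} and \ref{t2} apply.
\end{proof}

For fast decaying potentials we need one more estimate. It is also proved in Appendix \ref{app}.

\begin{lemma}\label{fast}
Suppose that $W=o(|x|^{-2s})$, and let $\Phi(r)=\int_{B_r}W\jx^{2s-N}$. There are $c=c(N,s)>0$ and a constant $C_W$, depending also on $W$, such that
\[
C_W^{-1}e^{-C_W\Phi(|x|)}\le\jx^{N-2s}g(x)\le C_We^{-c\Phi(|x|)} .
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
By Theorem \ref{t2}, nonexistence follows once $K=\infty$. Constants may now depend on $V$.

\textbf{Case 1: $p<2+\frac{2s}N$.} Under (ii), $V\ge c\jx^{-\omega_p}$. So $\mu_p(\va)\ge c$, $\nu_p=\infty$ and $\Theta_p=0$. Under (i), use the test functions $\phi(\cdot/R)$, with $\phi\in C_c^\infty(B_2\setminus\overline B_1)$, and let $R\to\infty$. This gives $\mu_p(\va)=0$, so $K=\infty$ by Proposition \ref{sub}.

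\textbf{Case 2: $p=2+\frac{2s}N$.} Write $l(x)=\log(e+|x|)$. Under (ii), Lemma \ref{green}(iv) allows us to take $\tau(r)=C\va^{2s}r^{2s}/\log(e+r)$ in Lemma \ref{point}(i). For $\va\le1$ we obtain
\[
g\le C\va^{2s}M\jx^{-N}l^{-1},\qquad M\le Cl^{C\va^{2s}}.
\]
Since $Nq=d$,
\[
X\le C\va^{2sq}\sup M^{p-2}l^{-q},\qquad Y\le C\va^{2sp}\int M^{p-2}l^{-p}\jx^{-N}.
\]
Both tend to $0$ with $\va$. Hence $\Theta_p=0$.

Under (i), fix $\va$. For every $A>0$, Lemma \ref{point}(ii) gives $g\ge AM|x|^{-N}/\log|x|$ for large $|x|$. Integrating, we see that $M(r)$ grows faster than every power of $\log r$. Thus $g^q/(MJ)\ge cM^{p-2}l^{-q}\to\infty$, and $K=\infty$.

\textbf{Case 3: $2+\frac{2s}N<p<q_*$.} Under (ii), $V\ge c|x|^{-2s}$ outside a ball $B_{R_0}$. Apply \eqref{free} to $\chi_{B_{R_0}}$ and Lemma \ref{green}(iv) to $\chi_{B_r\setminus B_{R_0}}$. This allows $\tau(r)=C(1+\va^{2s}r^{2s})$. Lemma \ref{point}(i) and \eqref{f2} give $g\le C\jx^{-N+C\va^{2s}}$. So (c) holds for small $\va$.

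Under (i), $\Phi(r)=o(\log r)$. By Lemma \ref{fast}, $g\ge|x|^{2s-N-o(1)}$. Hence $I=\infty$ and $K=\infty$.

\textbf{Case 4: $p=q_*$.} Here $I=\int(\jx^{N-2s}g)^{p-2}\jx^{-N}$. Suppose first that $V=o(|x|^{-2s})$. If \eqref{loglog} holds, then $\Phi(r)\ge\kappa\va^{-2s}\log\log r$ for large $r$, with $\kappa>0$ independent of $\va$. The upper bound in Lemma \ref{fast} gives $I<\infty$ for small $\va$.

Conversely, suppose that $I<\infty$ for some $\va$. The lower bound in Lemma \ref{fast} gives $A>0$ with $\int_1^\infty e^{-A\Phi(r)}dr/r<\infty$. As $\Phi$ is nondecreasing, $e^{-A\Phi(r)}\log r$ is bounded for $r\ge1$. This implies \eqref{loglog}, and (iii) is proved.

If $V=o(V_p)$, then \eqref{loglog} fails. So $I=K=\infty$ for every $\va$, which proves (i). Under (ii), $V$ dominates a continuous nonnegative potential that equals $cV_p$ near infinity. That potential satisfies \eqref{loglog}, so (c) holds for $V$ by Lemma \ref{green}(ii).
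\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c2}]
In each case $\Theta_p=0$, by Theorem \ref{t4}(ii) or because $p>q_*$. Let $V\asymp\jx^{-\omega}$ with $0\le\omega\le2s$, and let $\va\le1$. Lemma \ref{point}, with $\tau(r)=C\va^{2s}r^\omega$, gives $g\asymp\va^{2s}M\jx^{\omega-d}$. If $\omega<2s$, then $M\asymp1$. If $\omega=2s$, then $(\log M)'(r)\asymp\va^{2s}/r$ for $r\ge1$. Together with \eqref{decay}, this proves (i) and (ii). Part (iii) follows from \eqref{decay} and Lemma \ref{fast}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{zeros}]
(i) Let $p<2+\frac{2s}N$. Define $\rho$ and $\lambda$ by $\lambda=\va^{2s}\rho^{-2s}=b\rho^m$, so that $\lambda=b^{2s/(m+2s)}\va^\sigma$. For small $\va$ we have $V\ge\lambda$ outside $B_\rho(z)$. The Sobolev inequality gives $\lambda\int_{B_\rho(z)}\varphi^2\le C\va^{2s}[\varphi,\varphi]$. Thus $\mu_p(\va)\ge c\lambda$. A cut-off function supported in $B_\rho(z)$ shows that $\mu_p(\va)\le C\lambda$. Now apply Theorem \ref{t3}(ii).

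(ii) For $p<2+\frac{2s}N$, a fixed test function supported in the ball gives $\mu_p(\va)\le C\va^{2s}$. So $\nu_p=0$ and $\Theta_p=\infty$. For $2+\frac{2s}N<p\le q_*$, Theorem \ref{t4}(ii) gives $\Theta_p=0$.

(iii) For $3R_0<|x|<R/2$ we have $\overline W(x)=0$. By Lemma \ref{point}(ii), $g\ge cM|x|^{-N}$ there. Hence $M(R/2)\ge(R/(6R_0))^c$. At $p=2+\frac{2s}N$, it follows that $K\ge cX\ge cM(R/2)^{p-2}$ for every $\va$.
\end{proof}

\appendix
\section{}\label{app}

Here we prove Proposition \ref{factor} and Lemma \ref{fast}. The constants $c,C$ depend only on $N$ and $s$.

\begin{lemma}\label{up}
Let $r\ge1$ and $a\ge0$. Suppose that $f\ge0$, that $f/J$ is bounded, and that $f\le aJ_r$ outside $B_{r/8}$. Then
\[
Gf\le C\Big(a+\int\psi_rGf\Big)GJ_r\quad\text{where }|x|\ge r .
\]
\end{lemma}

\begin{proof}
Put $u=Gf$ and $T=a+\int\psi_ru$. By \eqref{mean} with $\rho=r/8$,
\[
u\le C_1Tr^{-N}\quad\text{for }r/4\le|x|\le r .
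\]
Take $\zeta\in C_c^\infty(B_{r/2},[0,1])$ with $\zeta=1$ on $B_{r/4}$, and let $\tilde u=(1-\zeta)u\in H$. If $0\le\varphi\in H$ vanishes in $B_{3r/4}$, then
\[
\E(\tilde u,\varphi)=\int f\varphi+2\iint\frac{\varphi(x)\zeta(y)u(y)}{|x-y|^d}\le CT\int J_r\varphi .
\]
Take $\eta\in C_c^\infty(B_1,[0,1])$ with $\eta=1$ on $B_{3/4}$. By \eqref{smooth}, $L(r^{-N}\eta(\cdot/r))\ge-CJ_r$. For large $C_2$, the function
\[
\Psi=C_1Tr^{-N}\eta(\cdot/r)+C_2T\,GJ_r
\]
therefore satisfies $L\Psi\ge L\tilde u$ outside $B_{3r/4}$. Also $\Psi\ge\tilde u$ in $B_{3r/4}$. Testing with $(\tilde u-\Psi)_+$ gives $\tilde u\le\Psi$ everywhere. For $|x|\ge r$ this is the claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{factor}]
Let $m(r)=1+\int\psi_rg$. For $A\ge1$ we have $m(r)\le m(Ar)\le A^dm(r)$, and $m(1)\le C$ by \eqref{free}.

We first prove \eqref{f1} with $m$ in place of $M$. The lower bound follows from Lemma \ref{low} and $J\ge J_r$. For $r\le2$, the upper bound follows from $J\le CJ_r$. For $r\ge2$, the condition $\jx\ge r$ implies $|x|\ge r/2$, and we apply Lemma \ref{up} with $f=J$, $a=C$ and radius $r/2$.

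Combining the upper bound with \eqref{free}, we get
\begin{equation}\label{tail}
g(x)\le Cm(r)r^{-2s}\jx^{2s-N}\quad\text{for }\jx\ge r .
\end{equation}
Hence $\int_{|x|>Ar}\psi_rg\le CA^{-N}m(r)$. For a large fixed $A$ this gives $m(r)\le2M(Ar)$, and so $m(Ar)\le CM(Ar)$. Since $m\le C$ on $[1,A]$ and $M\le Cm$, we conclude that $m\asymp M$ on $[1,\infty)$. This proves \eqref{f1}, the first part of \eqref{f2}, and $M(|x|)\asymp M(\jx)$. The second part of \eqref{f2} follows by integrating \eqref{tail} over $B_R\setminus B_r$. The third is \eqref{tail} with $r=\jx$.

Finally, let $f$ be as in \eqref{f3}. By symmetry and \eqref{f1},
\[
\int\psi_rGf=r^d\int f\,GJ_r\le C\frac{r^d}{M(r)}\int fg .
\]
Lemma \ref{up} with $a=0$, together with \eqref{f1}, gives \eqref{f3}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{fast}]
Let $Z_r=Z(\cdot/r)$, with $Z$ as in Section \ref{s2}. Since $W\le C_W\jx^{-2s}$ and $N>2s$, we have $Z_r\in H$. Define
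\[
F(r):=\int g\,\Fs Z_r=\int Z_r(J-Wg),\qquad r\ge1 .
\]
We have $\Fs Z_r\asymp r^{-2s}\psi_r$ and $\int\psi_rg\ge\int Jg>0$. So \eqref{f2} gives
\begin{equation}\label{FM}
cF(r)\le r^{-2s}M(r)\le C_WF(r).
\end{equation}
By \eqref{f2} and Lemma \ref{point}(ii), there is $r_W\ge1$ such that
\begin{equation}\label{gM}
cM\jx^{-N}\le g\le CM\jx^{-N}\quad\text{for }|x|\ge r_W .
\end{equation}
Since $g$ is positive and continuous, it suffices to show that $C_W^{-1}e^{-C_W\Phi}\le F\le C_We^{-c\Phi}$ for large $r$. Differentiating under the integral sign, we find
\[
rF'(r)=\int Z^*(x/r)\,(J-Wg)\,dx,\qquad Z^*(y):=-y\cdot\nabla Z(y)\asymp\min\{|y|^2,|y|^{2s-N}\}.
\]

\textbf{The upper bound.} We have $\int Z^*(x/r)J\le Cr^{-2s}$. In the term containing $Wg$, keep only the region $r<|x|<2r$. By \eqref{FM} and \eqref{gM}, for $r\ge r_W$,
\[
rF'(r)\le Cr^{-2s}-c\,a(r)F(r),\qquad a(r):=\Phi(2r)-\Phi(r).
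\]
Let $B(r)=\int_{r_W}^ra(t)\,dt/t$. Since $a(r)\to0$, we have $B(r)=o(\log r)$. Thus $(Fe^{cB})'\le Cr^{-1-2s}e^{cB}$, and the right side is integrable. Hence $F\le C_We^{-cB}$. It remains to note that
\[
B(r)=\int_r^{2r}\Phi(t)\frac{dt}t-\int_{r_W}^{2r_W}\Phi(t)\frac{dt}t\ge(\log2)\,\Phi(r)-C_W .
\]

\textbf{The lower bound.} By \eqref{f2} and \eqref{FM}, $g(x)\le C_WF(r)\max\{r,|x|\}^{2s}\jx^{-N}$ for all $x$ and all $r\ge1$. Therefore
\[
\frac{rF'(r)}{F(r)}\ge-C_W\int W\jx^{2s-N}\min\Big\{\Big(\frac{|x|}r\Big)^{2-2s},\Big(\frac r{|x|}\Big)^{N-2s}\Big\}dx .
\]
Integrating against $dr/r$ over $(1,R)$, we obtain
\[
\log\frac{F(1)}{F(R)}\le C_W\int W\jx^{2s-N}\min\Big\{1,\Big(\frac R{|x|}\Big)^{N-2s}\Big\}dx\le C_W\big(\Phi(R)+1\big).
\]
The last step uses $W\le C_W\jx^{-2s}$. This completes the proof.
\end{proof}

\end{document}
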